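\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Disc}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Initial value problems near a singular orbit]{Initial value problems near a singular orbit:\\ a short proof}
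\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verdiani and Ziller showed that, near a singular orbit of a cohomogeneity one manifold, one can prescribe the Ricci curvature along the principal orbits, and solve the Einstein and soliton equations, with arbitrary initial data and finitely many free parameters. We give a short proof, based on one identity for the adjoint of the linearized Ricci operator of flat space. The proof does not need their assumption on the isotropy representation.
\end{abstract}

\maketitle

The equation $\Ric(g)=T$ for an unknown metric $g$ is locally solvable when $T$ is non-degenerate \cite{De}. If $g$ and $T$ are invariant under a group whose generic orbits are hypersurfaces, it reduces to a system of ordinary differential equations, see \cite{Pu}, and so do the Einstein and soliton equations. Global solutions are usually built by starting at a singular orbit, as in \cite{DW,Wi,BW}. The system is singular there, so even local existence requires an argument. Our purpose is to give a simple one.

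\smallskip

Let $G$ be a Lie group, not necessarily compact or unimodular. Let $K\subset G$ be a compact subgroup which acts orthogonally on $V=\R^{\ell+1}$, $\ell\ge1$, and transitively on the unit sphere, and let $H$ be the stabilizer of a unit vector $e_0$. The model for a neighborhood of a singular orbit $G/K$ is $M=G\times_K\Disc$, where $\Disc\subset V$ is a disc around $0$. Fix an $\Ad_K$ invariant splitting $\fg=\fk\oplus\fm$, let $\fp=e_0^\perp\subset V$, which is isomorphic to $\fk/\fh$, and put $\fn=\fp\oplus\fm$.

We call an invariant metric \emph{adapted} if it has the form $dt^2+g_t$, where $t=|x|$ is the radius in $\Disc$ and $g_t$ is a metric on $G/H$. This is the class of metrics used in \cite{EW,VZ2}, and the normal exponential map brings every invariant metric into this form near $G/K$. The \emph{initial data} of an adapted metric are the induced metric, the second fundamental form and the normal connection of $G/K$, all of them $G$ invariant. Verdiani and Ziller \cite{VZ2} work under the hypothesis
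\begin{equation*}
(*)\qquad \text{the $H$ modules $\fp$ and $\fm$ have no irreducible summand in common.}
\end{equation*}
In that case there is no choice for the normal connection, so the initial data are just the metric and the second fundamental form. We do not assume $(*)$.

\begin{main}\label{A}
Let $T$ be a smooth invariant symmetric bilinear form on $M=G\times_K\Disc$. For any initial data there is a smooth adapted metric $g$ near $G/K$ such that $\Ric(g)=T$ on vectors tangent to the principal orbits. The solutions are parametrized by finitely many arbitrary constants, and they are analytic if $T$ is.
\end{main}

\begin{main}\label{B}
For any initial data and any $\lambda\in\R$, the Einstein equation $\Ric(g)=\lambda g$ has an analytic adapted solution near $G/K$. The same holds for the soliton and quasi-Einstein equations
$$\Ric(g)+\Hess u-\varepsilon\,du\otimes du=\lambda g,\qquad \varepsilon\in\R,$$
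with $u$ invariant. In each case the solutions are parametrized by finitely many arbitrary constants.
\end{main}

Under $(*)$ these are Theorems A and B of \cite{VZ2}. The general case is announced there for a sequel, which we have not seen.

\smallskip

We now say what the constants are. Put $E=V\oplus\fm$. An invariant symmetric bilinear form on $M$ amounts to a $K$ equivariant map $S\colon\Disc\to S^2E^*$. Let $\cP_k$ be the space of equivariant maps which are homogeneous polynomials of degree $k$, and let $\cG_k\subset\cP_k$ consist of those with $S(x)(x,\cdot)=0$ for all $x$. Let $W$ be the space of $H$ invariant symmetric bilinear forms on $\fn$, and set
$$
\tau(S)=S(e_0)_{|\fn}\in W,\qquad W_k=\tau(\cP_k),\qquad U_k=\tau(\cG_k).
$$
An adapted metric is determined by its restriction $P(t)\in W$ to $\fn$ at the points $c(t)=te_0$. We will see that, for $k\ge2$, the Taylor coefficient $P_k$ of $P(t)$ lies in $U_k$, and that $W_{k-2}\subset U_k$.

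\begin{main}\label{C}
Fix initial data, a smooth invariant $T$, and $\lambda\in\R$. Consider the germs along $G/K$ of smooth adapted metrics which have these initial data and satisfy $\Ric(g)=T+\lambda g$ on vectors tangent to the principal orbits. The map $g\mapsto (P_k \bmod W_{k-2})_{k\ge2}$ is a bijection from the set of these germs onto
$$\bigoplus_{k\ge2}U_k/W_{k-2},$$
a vector space of dimension less than $\dim W$. If $T$ is analytic, so is each germ.
\end{main}

The proof rests on two observations. First, in linear coordinates on the slice, each new Taylor coefficient of the metric enters the Ricci tensor through the linearized Ricci operator $L$ of flat space. The structure constants of $G$ only affect terms which never have to be computed. Second, the polynomials in $\cG_k$ which represent $W_{k-2}$ lie in the image of the adjoint of $L$, by the explicit identity \eqref{key}. Hence $L$ is injective on them, and a dimension count solves the equation in every order.

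\smallskip

The closest earlier proof is that of Eschenburg and Wang \cite{EW}, who treated Einstein metrics when $G$ is compact and the $H$ modules $V$ and $\fm$ have no common summand. Buzano \cite{Bu} extended it to solitons. We follow their plan: construct a formal solution out of equivariant polynomials, pass to an actual solution, and recover the remaining equations from the Bianchi identity. The filtration $W_k$ and the counterpart of Proposition~\ref{iso} in their setting are also theirs. They obtain the latter from the Ricci tensor of $G/H$, by diagonalizing an operator of Casimir type. The proof in \cite{VZ2} starts instead from the smoothness conditions of \cite{VZ1}, and exhibits cancellations in the Ricci tensor of $G/H$ for each type of module separately. The two observations above replace these computations. The inner product which defines the adjoint is Fischer's \cite{Fi}, a standard tool in the theory of normal forms, see \cite{LS}. Lemmas~\ref{bianchi} and~\ref{ode} are known in substance, and we include their short proofs.

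\smallskip

Section 1 describes the Ricci tensor on the slice and the role of the Bianchi identity. The formal solutions are found in Section 2. In Section 3 we prove Theorems~\ref{A} and~\ref{C} and the Einstein case of Theorem~\ref{B}. Section 4 contains two examples, and Section 5 treats solitons.

\section{\bf Preliminaries}

We use the analytic coordinates $(x,y)\mapsto[\exp y,x]$, with $x\in\Disc$ and $y$ near $0$ in $\fm$. In them $K$ acts linearly. They identify the tangent spaces along the slice $y=0$ with $E$, and the tangent space of the orbit at $c(t)$, $t>0$, with $\fn$. The invariant form which corresponds to an equivariant map $S\colon\Disc\to S^2E^*$ has the matrix
\begin{equation}\label{chart}
J(x,y)^{T}\,S(x)\,J(x,y),
\end{equation}
where $J(x,y)$ is the Jacobian at $(x,y)$ of the action of the group element $\exp(-y)$. The matrix $J$ is analytic and independent of $S$, and $J(x,0)=\Id$. Thus the form is smooth, or analytic, exactly when $S$ is. We write $S_k\in\cP_k$ for the term of degree $k$ in the Taylor series of $S$.

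A $K$ invariant homogeneous polynomial $V\to\R$ of degree $k$ is constant on the unit sphere. It is therefore a multiple of $|x|^k$, and it is zero if $k$ is odd.

\smallskip

Let $\gamma$ be the map which corresponds to a smooth invariant metric $g$. Then $g$ is adapted if and only if $\gamma(x)(x,\cdot)=\langle x,\cdot\rangle$, where the right side is extended by zero on $\fm$. In that case
$$
\gamma_0=\langle\ ,\ \rangle\oplus A_0,\qquad \gamma_k\in\cG_k\ \text{ for } k\ge1,\qquad P_k=\tau(\gamma_k),
$$
where $A_0$ is the metric of $G/K$.

The term $\gamma_1$ has three blocks. Let $v,w\in V$ and $Y,Z\in\fm$. The block $\gamma_1(x)(v,w)$ is symmetric in $v,w$ and skew in $x,v$, so it vanishes. By the Koszul formula, the other two are
$$
\gamma_1(x)(Y,Z)=-2g(\nabla_YZ,x),\qquad \gamma_1(x)(v,Y)=g(\nabla_Yx,v),
$$
where the vectors on the right are extended as constant coordinate fields and the result is evaluated at the origin. These are the second fundamental form and the normal connection. Under $(*)$ the last block is zero, since at $x=e_0$ it is an $H$ invariant pairing of $\fp$ with $\fm$. In all cases, choosing initial data means choosing $\gamma_0$ and an arbitrary $\gamma_1\in\cG_1$.

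\smallskip

From now on the initial data are fixed. We use the $K$ invariant inner product $\gamma_0$ to identify $E$ with $E^*$, and we extend $e_0$ to an orthonormal basis of $E$ by vectors in $\fp$ and in $\fm$. For a function on $V$ and an index $i$ belonging to $\fm$, we set $\partial_i=0$ and $x_i=0$. Repeated indices are summed. For $h\colon V\to S^2E^*$ define
\begin{equation}\label{L}
(Lh)_{ij}=-\tfrac12\big(\partial_a\partial_a h_{ij}-\partial_a\partial_i h_{aj}-\partial_a\partial_j h_{ai}+\partial_i\partial_j h_{aa}\big).
\end{equation}
This is the linearization of $\Ric$ at the flat metric $\gamma_0$ on $E$. It commutes with $K$, so it maps $\cP_k$ to $\cP_{k-2}$. We also put $D=t\frac{d}{dt}$.

\begin{lem}\label{ricci}
Let $g$ be a smooth adapted metric with the given initial data.
\begin{itemize}
\item[(a)] For $k\ge2$ we have $\Ric(g)_{k-2}=L\gamma_k+R_k$, where $R_k\in\cP_{k-2}$ depends only on $\gamma_0,\dots,\gamma_{k-1}$.
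\item[(b)] At $c(t)$, $t>0$, we have $t^2\Ric(g)_{|\fn}=-\frac12D^2P+F(t,P,DP)$, where $F$ is a $W$ valued function which is analytic near $(0,P_0,0)$ and independent of $g$.
\end{itemize}
\end{lem}

\begin{proof}
Substitute \eqref{chart} into the coordinate formula for the Ricci tensor and set $y=0$. A term in which $J$ is differentiated contains at most first derivatives of $\gamma$. Hence
\begin{equation}\label{coord}
\Ric(g)_{ij}=-\tfrac12\gamma^{ab}\big(\partial_a\partial_b\gamma_{ij}-\partial_a\partial_i\gamma_{bj}-\partial_a\partial_j\gamma_{bi}+\partial_i\partial_j\gamma_{ab}\big)+Q_{ij}(x,\gamma,\partial\gamma),
\end{equation}
where $Q$ is a polynomial of degree at most two in $\partial\gamma$, with coefficients analytic in $(x,\gamma)$.

(a) The terms of degree $k-2$ in \eqref{coord} involve only $\gamma_0,\dots,\gamma_k$, and $\gamma_k$ occurs only through $L\gamma_k$. The remainder $R_k$ is thus the term of degree $k-2$ in the Ricci tensor of $\gamma_0+\dots+\gamma_{k-1}$. This is a smooth invariant metric near $G/K$, so $R_k\in\cP_{k-2}$.

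(b) Choose a basis of $W$, and let $P^\alpha$ be the components of $P$. Extend each basis element to a form on $E$ with $e_0$ in its kernel, and then to an equivariant map $b_\alpha$ on $V\setminus\{0\}$ which is homogeneous of degree $0$. Then
\begin{equation}\label{polar}
\gamma(x)=\frac{x\otimes x}{|x|^2}+\sum_\alpha P^\alpha(|x|)\,b_\alpha(x).
\end{equation}
It follows that, at $x=te_0$, the quantities
$$\gamma,\qquad t\,\partial_a\gamma,\qquad t^2\partial_a\partial_b\gamma-\delta_{a0}\delta_{b0}D^2P$$
are affine functions of $(P,DP)$ with constant coefficients. Now multiply \eqref{coord} by $t^2$ and take $i,j\ne0$. Only the first term contains $D^2P$, and its coefficient is $-\frac12\gamma^{00}=-\frac12$. All other terms are analytic in $(t,P,DP)$. Projecting the resulting identity to $W$ gives the claim.
\end{proof}

The next lemma is the usual consequence of the Bianchi identity. It goes back to Back \cite{Ba}; see \cite{EW}, and \cite{DW} for solitons. Until Section 5 we only need the case $u=0$.

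\begin{lem}\label{bianchi}
Let $g$ be an adapted metric, $u$ an invariant function and $S$ an invariant symmetric bilinear form, all smooth on a tube around $G/K$. Suppose that
$$\Div S-S(\nabla u,\cdot)=\tfrac12\,d\tr S$$
and that the restriction of $S$ to every principal orbit is zero. Then $S=0$.
\end{lem}

\begin{proof}
Let $\nu=\partial_t$. The volume element of $g_t$, multiplied by $e^{-u}$, is proportional to $\omega(t)=e^{-u}t^\ell\sqrt{\det P}$, which tends to $0$ with $t$. If a vector field $Z$ satisfies $SZ=f\nu$, then computing $e^u\Div(e^{-u}SZ)$ in two ways gives
$$
\omega^{-1}\partial_t(\omega f)=\tfrac12Z(\tr S)+\langle S,\nabla Z\rangle .
$$
First let $Z$ be an action field. It is tangent to the orbits, so $SZ=f\nu$ with $f=S(Z,\nu)$. The right side vanishes, since $\tr S$ is invariant and $\nabla Z$ is skew. Thus $\omega f$ is constant along $c$. As $f$ is bounded when $t\to0$, we get $f=0$ along $c$.

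Hence $S=\phi\,dt^2$ with $\phi=\tr S$. Now take $Z=\nu$. Since $g(\nabla_\nu\nu,\nu)=0$, we obtain $\omega^{-1}(\omega\phi)'=\frac12\phi'$, that is, $(\omega^2\phi)'=0$. As $\phi$ is bounded, $\phi=0$.
\end{proof}

\section{\bf Compatibility Conditions}

By invariance, the equation in Theorem~\ref{C} is
\begin{equation}\label{eq}
\big(\Ric(g)-T-\lambda g\big)_{|\fn}=0\quad\text{ at } c(t),\ t>0.
\end{equation}
An element of $\cG_k$ is determined by its value at $e_0$, and this value has $e_0$ in its kernel. So $\tau\colon\cG_k\to U_k$ is an isomorphism, and we can define
$$
L_k\colon U_k\to W_{k-2},\qquad L_k(\tau(h))=\tau(Lh)\quad\text{for } h\in\cG_k,\ k\ge2.
$$
By Lemma~\ref{ricci}(a), a smooth adapted metric satisfies \eqref{eq} to infinite order at $t=0$ if and only if
\begin{equation}\label{rec}
L_kP_k=\tau\big(T_{k-2}+\lambda\gamma_{k-2}-R_k\big)\qquad\text{for all } k\ge2.
\end{equation}
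These are the compatibility conditions. The right side lies in $W_{k-2}$ and involves only $\gamma_0,\dots,\gamma_{k-1}$. The following is the main step of the paper.

\begin{prop}\label{iso}
For $k\ge2$ we have $W_{k-2}\subset U_k$, and $L_k$ maps $W_{k-2}$ isomorphically onto itself.
\end{prop}

\begin{proof}
Let $S\in\cP_{k-2}$, and abbreviate $S(x)(x,\cdot)$ to $Sx$. The polynomial $\langle Sx,x\rangle$ is invariant of degree $k$, so it equals $q|x|^2$ for an invariant polynomial $q$. Put
$$
h=|x|^2S-x\otimes Sx-Sx\otimes x+q\,x\otimes x .
$$
Then $hx=0$, so $h\in\cG_k$, and $\tau(h)=\tau(S)$. This proves that $W_{k-2}\subset U_k$. Since $W_{k-2}$ is finite dimensional, it remains to show that $\tau(Lh)=0$ implies $h=0$.

Regard $\fm$ as an abelian group. The flat space $(E,\gamma_0)$ is the homogeneous vector bundle $(K\ltimes\fm)\times_KV$ with an adapted metric, and $Lh$ is an invariant form on it. By \eqref{L}, both $\Div Lh$ and $\frac12d\tr Lh$ are equal to $\frac12d(\partial_a\partial_bh_{ab}-\partial_a\partial_ah_{bb})$. If $\tau(Lh)=0$, then the restriction of $Lh$ to every principal orbit is zero, and Lemma~\ref{bianchi} gives $Lh=0$.

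On polynomial maps $V\to S^2E^*$ consider the Fischer product
$$(A,B)=\big(A_{ij}(\partial)B_{ij}\big)(0).$$
It is positive definite, because distinct monomials are orthogonal and $x^\alpha$ has square norm $\alpha!$. The adjoint of $\partial_i$ is multiplication by $x_i$, so the adjoint of \eqref{L} is given by
$$
-2L^*A=|x|^2A-x\otimes Ax-Ax\otimes x+\langle Ax,x\rangle\,\gamma_0 .
$$
Taking $A=S$ and $A=q\gamma_0$, we find
$$
-2L^*S=h+q\,(|x|^2\gamma_0-x\otimes x),\qquad L^*(q\gamma_0)=-q\,(|x|^2\gamma_0-x\otimes x).
$$
The sum of these two equations is
\begin{equation}\label{key}
h=L^*(q\gamma_0-2S).
\end{equation}
Therefore $(h,h)=(q\gamma_0-2S,\,Lh)=0$, and $h=0$.
\end{proof}

Consequently, once $\gamma_0,\dots,\gamma_{k-1}$ are known, the $k$-th equation in \eqref{rec} has exactly one solution $P_k$ in each class of $U_k/W_{k-2}$. By induction on $k$, the series $\sum\gamma_k$ with $\gamma_k\in\cG_k$ for $k\ge1$, which have the given initial data and satisfy \eqref{rec}, correspond bijectively to the sequences of such classes. We call these series \emph{formal solutions}.

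To count the classes, observe that we have two chains of subspaces of $W$,
$$
W_0\subset U_2\subset W_2\subset U_4\subset\cdots,\qquad W_1\subset U_3\subset W_3\subset U_5\subset\cdots .
$$
An element of $K$ which sends $e_0$ to $-e_0$ preserves $\fn$ and acts on $W_k$ by $(-1)^k$. So the two chains meet only in $0$, and the number of free parameters is
\begin{equation}\label{count}
d=\sum_{k\ge2}\dim U_k/W_{k-2}\ \le\ \dim W-\dim W_0-\dim W_1\ <\ \dim W.
\end{equation}

\begin{rem}
For a $K$ invariant symmetric form $A$ on $\fm$, formula \eqref{L} gives
$$L(|x|^2A)=-(\ell+1)A-(\tr A)\Id_V,\qquad L(|x|^2\Id_V-x\otimes x)=-3\ell\,\Id_V.$$
This is the source of the coefficients $\dim\fp+1$ and $3$ in \cite[Theorem C]{VZ2}, which concerns the order $k=2$.
\end{rem}

\section{\bf From formal to smooth solutions}

We call a smooth function on $[0,\delta]$ \emph{flat} if its Taylor series at $0$ vanishes. The following fact about regular singular systems is classical, and is usually quoted from \cite{Ma}.

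\begin{lem}\label{ode}
Let $\Phi$ be a smooth $\R^n$ valued function near $(0,z_0)\in\R\times\R^n$. Let $\hat z$ be a smooth curve with $\hat z(0)=z_0$ such that $D\hat z-\Phi(t,\hat z)$ is flat. Then $Dz=\Phi(t,z)$ has a smooth solution on some interval $[0,\delta]$ with $z-\hat z$ flat, and its germ at $0$ is unique. If $\Phi$ is analytic, so is $z$.
\end{lem}

\begin{proof}
For $w=z-\hat z$ the equation reads $Dw=f(t,w)$, where $f(t,w)=\Phi(t,\hat z+w)-D\hat z$ and $f(t,0)$ is flat. Let $\Lambda\ge1$ be a Lipschitz constant for $\Phi$ near $(0,z_0)$, and let $N\ge2\Lambda$ be an integer. For all small $\delta$ we have $|f(t,0)|\le\frac12t^N$ on $[0,\delta]$. Let $B_N$ be the set of continuous curves on $[0,\delta]$ with $\|w\|=\sup t^{-N}|w(t)|\le1$, and put
$$
(Iw)(t)=\int_0^1f\big(st,w(st)\big)\,\frac{ds}{s}.
$$
Since $\int_0^1s^{N-1}ds=1/N$, we have $\|I0\|\le\frac12$ and $\|Iw-I\tilde w\|\le\frac12\|w-\tilde w\|$. So $I$ has a unique fixed point in $B_N$, and this is the unique solution of $Dw=f(t,w)$ in $B_N$.

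Any flat solution lies in $B_N$ after shrinking $\delta$, which proves uniqueness. The solutions obtained from larger values of $N$ also lie in $B_N$, so $w=O(t^N)$ for every $N$. By induction $D^jw=f_j(t,w)$, where $f_1=f$, $f_{j+1}=t\,\partial_tf_j+(\partial_wf_j)f$, and each $f_j(t,0)$ is flat. Hence all derivatives of $w$ are $O(t^N)$ for every $N$, and $w$ is smooth and flat.

If $\Phi$ is analytic, take for $\Lambda$ a Lipschitz constant of its holomorphic extension, and replace $\hat z$ by the Taylor polynomial $p$ of $z$ of degree $N$. Then $f$ is holomorphic and $f(t,0)=O(t^{N+1})$. The same estimates show that $I$ has a fixed point among the holomorphic maps with $|w(t)|\le|t|^N$ on a small complex disc. By uniqueness in $B_N$, now with complex values, it equals $z-p$ for small $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{C}]
Theorem~\ref{A} follows from Theorem~\ref{C} with $\lambda=0$. By Section 2, we have to show that each formal solution $\sum\gamma_k$ is the Taylor series of exactly one germ of a smooth adapted solution, and that this germ is analytic if $T$ is. By Lemma~\ref{ricci}(b), equation \eqref{eq} is equivalent to
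\begin{equation}\label{system}
D^2P=2F(t,P,DP)-2t^2\big(T(te_0)_{|\fn}+\lambda P\big),
\end{equation}
which has the form $Dz=\Phi(t,z)$ for $z=(P,DP)$.

Let $\chi$ be a cutoff function equal to $1$ near $0$. As in Borel's lemma, if $\rho_k\to\infty$ fast enough, then
$$\hat\gamma(x)=\gamma_0+\sum_{k\ge1}\chi(\rho_k|x|)\,\gamma_k(x)$$
is smooth with Taylor series $\sum\gamma_k$. It is an adapted metric near $G/K$, and by \eqref{rec} its curve $\hat P$ satisfies \eqref{system} up to a flat error. Lemma~\ref{ode} gives a solution $P=\hat P+w$ with $w$ flat. By \eqref{polar}, the corresponding metric is $\gamma=\hat\gamma+\sum w^\alpha(|x|)b_\alpha(x)$. The derivatives of $b_\alpha$ of order $j$ are $O(|x|^{-j})$, so the added term is smooth and vanishes to infinite order at $0$. Thus $\gamma$ is a smooth adapted solution with Taylor series $\sum\gamma_k$. For any other such solution $P-\hat P$ is again flat, so Lemma~\ref{ode} also gives uniqueness.

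If $T$ is analytic, then $P$ is analytic by Lemma~\ref{ode}. By equivariance, $\gamma=\sum\gamma_k$ near $0$, and $|\gamma_k(x)|\le C(\rho|x|)^k$ on $V$ for some constants $C,\rho$. For $\zeta=x+ix'\in V\otimes\C$, the coefficient of $e^{-ik\theta}$ in the trigonometric polynomial $\gamma_k(x\cos\theta+x'\sin\theta)$ is $2^{-k}\gamma_k(\zeta)$. Hence $|\gamma_k(\zeta)|\le C(2\rho|\zeta|)^k$. The series therefore converges uniformly on a complex neighborhood of $0$, and $\gamma$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for Einstein metrics]
Take $T=0$ in Theorem~\ref{C}. By the contracted Bianchi identity, Lemma~\ref{bianchi} applies to $S=\Ric(g)-\lambda g$. So the solutions of \eqref{eq} are exactly the adapted Einstein metrics. They are analytic and depend on $d$ arbitrary constants.
\end{proof}

\section{\bf Examples}

Condition $(*)$ fails in both of the following examples.

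\subsection{Example 1}
Let $H\subset K\subset G$ be $SO(2)\subset SO(3)\subset SO(4)$. This is Example 2 of \cite{VZ2}, where only metrics with $g(\fp,\fm)=0$ are treated. Here $V\simeq\fm\simeq\R^3$ as $K$ modules, and $\dim W=5$. The inner products on $V$ and on $\fm$, together with the pairing $\langle v,Y\rangle$, span the three dimensional space $W_0$. The polynomial $\det(x,v,Y)$ spans $\cP_1=\cG_1$, so $\dim W_1=1$. The polynomial $\langle x,Y\rangle\langle x,Z\rangle$ gives an element of $U_2$ outside $W_0$, so $d=1$ by \eqref{count}. Thus, for each $\lambda$, the germs of adapted Einstein metrics depend on three parameters: the radius of $G/K$, the normal connection, and one coefficient of order two.

\subsection{Example 2}
Let $K=U(1)$ act with weight $1$ on $V=\C$ and with weight $r\ge1$ on $\fm=\C$, for instance with $G=U(1)\ltimes\C$. Then $H$ is trivial and $\dim W=6$. The $\fp$ block and the trace of the $\fm$ block lie in $W_0$. The mixed block first occurs in degree $r-1$, through the polynomials $\re(\mu\,x^{r-1}v\bar Y)$ with $\mu\in\C$. Their images under $\tau$ span this block, and they do not lie in $\cG_{r-1}$ unless $\mu=0$, so the block contributes no parameter. The trace free part of the $\fm$ block first occurs in degree $2r$, through $\re(\mu\,x^{2r}\bar Y\bar Z)\in\cG_{2r}$. Hence $d=2$, and both parameters appear in order $2r$.

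\section{\bf Further solutions}

We finish the proof of Theorem~\ref{B}. Let $g$ be a smooth adapted metric and $u$ a smooth invariant function. After adding a constant, we may assume that $u=0$ on $G/K$. The Taylor terms $u_k$ are multiples of $|x|^k$ and vanish for odd $k$, so $du=0$ on $G/K$ as well. Put
$$
S=\Ric(g)+\Hess u-\varepsilon\,du\otimes du-\lambda g,\qquad \psi=\Delta u-|\nabla u|^2 .
$$
The contracted Bianchi identity and $\Div\Hess u=d\Delta u+\Ric(\nabla u,\cdot)$ give
\begin{align*}
\Div S-\tfrac12d\tr S&=\Ric(\nabla u,\cdot)+\tfrac12d\Delta u-\varepsilon\,\Delta u\,du,\\
S(\nabla u,\cdot)&=\Ric(\nabla u,\cdot)+\tfrac12d|\nabla u|^2-\varepsilon|\nabla u|^2du-\lambda\,du,
\end{align*}
and therefore
\begin{equation}\label{weighted}
\Div S-S(\nabla u,\cdot)-\tfrac12d\tr S=\tfrac12d\psi-(\varepsilon\psi-\lambda)\,du .
\end{equation}
This is the identity behind the known conservation laws for solitons \cite{Iv,Ha} and for quasi-Einstein metrics \cite{KK}.

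Fix $\kappa\in\R$, and let $\varphi$ be the analytic function with $\varphi'=2(\varepsilon\varphi-\lambda)$ and $\varphi(0)=\kappa$. We claim that $(g,u)$ satisfies $S=0$, with $\Delta u=\kappa$ on $G/K$, if and only if
\begin{equation}\label{soliton}
\psi=\varphi(u)\qquad\text{and}\qquad S_{|\fn}=0\ \text{ along } c.
\end{equation}
Indeed, if $S=0$ and $\Delta u=\kappa$ on $G/K$, then by \eqref{weighted} the functions $\psi$ and $\varphi(u)$ solve the same linear first order equation along $c$, with the same initial value. Conversely, \eqref{soliton} gives $\Delta u=\kappa$ on $G/K$ and makes the right side of \eqref{weighted} vanish, so $S=0$ by Lemma~\ref{bianchi}.

\smallskip

We solve \eqref{soliton} as we solved \eqref{eq}. In our coordinates $u$ does not depend on $y$. On the slice $(\Hess u)_{ij}=\partial_i\partial_ju-\Gamma_{ij}^a\partial_au$, where the Christoffel symbols are affine in $\partial\gamma$, with coefficients analytic in $(x,\gamma)$. So the terms of degree $k-2$ in \eqref{soliton} are
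$$
\partial_a\partial_au_k=r_k,\qquad L_kP_k=-\tau\big(\partial^2u_k+\tilde R_k\big).
$$
Here $r_k$ and $\tilde R_k$ are the terms of degree $k-2$ of $\varphi(u)-\psi$ and of $S$, computed for the Taylor polynomials of $\gamma$ and $u$ of degree $k-1$. In particular $r_k$ is an invariant polynomial and $\tilde R_k\in\cP_{k-2}$. Since $\partial_a\partial_a|x|^k=k(k+\ell-1)|x|^{k-2}$, the first equation has a unique invariant solution $u_k$. The right side of the second then lies in $W_{k-2}$, and Proposition~\ref{iso} gives one solution $P_k$ in each class of $U_k/W_{k-2}$. Thus the formal solutions again depend on $d$ arbitrary constants.

At $te_0$, both $t\,\partial_au$ and $t^2\partial_a\partial_bu-\delta_{a0}\delta_{b0}D^2u$ are constant multiples of $Du$, while $t\,\Gamma_{ij}^a$ is analytic in $(t,P,DP)$ by the proof of Lemma~\ref{ricci}(b). After multiplication by $t^2$, the two equations \eqref{soliton} therefore express $D^2u$ and $D^2P$ as analytic functions of $t$ and $z=(P,DP,u,Du)$. We now form the Borel sums of $\sum\gamma_k$ and $\sum u_k$ and apply Lemma~\ref{ode}, as in Section 3. It follows that each formal solution is the Taylor series of a unique germ of a smooth solution, and that this germ is analytic.

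The solutions with given initial data, and with $u=0$ on $G/K$, are thus parametrized by the $d$ constants of Theorem~\ref{C} and by $\kappa$. This completes the proof of Theorem~\ref{B}. \qed

\end{document}
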